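\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TY}{\mathcal{TY}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bi}[2]{\langle #1,#2\rangle}
\newcommand{\rev}[1]{{#1}^{\mathrm{rev}}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\tRep}{\ZZ_2\text{--}\Rep}

\begin{document}
\title[Tambara--Yamagami categories from locality]{A Short Proof of the Conformal Net Realization of Even Rank Tambara--Yamagami Categories}
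\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bischoff proved that every unitary Tambara--Yamagami category of even rank is the category of $\ZZ_2$-twisted representations of a lattice conformal net. He also realized its Drinfel'd center by a $\ZZ_2$-orbifold of a lattice net and by a hypergroup orbifold of a holomorphic lattice net.

We give a short proof of all three statements. The fusion rules and the bicharacter follow from locality, and one Weyl relation in the $E_8$ net reverses the sign. The hypergroup acts by gauge automorphisms together with a conditional expectation followed by an involution. The proof uses no modular data, no extension theory, and no construction of twisted representations for the lattice reflection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representations of a completely rational conformal net form a unitary modular tensor category \cite{KLM}. The reconstruction problem asks which categories occur in this way, and in particular whether the Drinfel'd center of every unitary fusion category does. A natural test case is given by the Tambara--Yamagami categories \cite{TY}, whose simple objects are a finite group $G$ and one further object. For $|G|$ odd, the problem was solved by Bischoff \cite[Theorem 3.8]{Bi18}.

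\begin{thm}[Bischoff; see Theorem \ref{thm:main}]
Every unitary Tambara--Yamagami category $\cF$ of even rank is the category of $\ZZ_2$-twisted representations of a lattice net. Its center $Z(\cF)$ is the representation category of a $\ZZ_2$-orbifold of a lattice net, and of an orbifold of a holomorphic lattice net by the fusion hypergroup of $\cF$.
\end{thm}

The proof in \cite{Bi18} takes a lattice from Nikulin's existence theorem \cite{Ni}. The fusion rules come from the construction of twisted solitons and the computation of their indices in \cite[Section 4]{DX}. The bicharacter is identified through Izumi's description of $Z(\cF)$ and its modular data \cite{Iz}, the sign is changed by a simple current extension, and the hypergroup action is supplied by the structure theory of \cite{Bi17}.

Evans and Gannon \cite[Section 5.4]{EG} later realized the centers for groups of any order, again by orbifolds of lattice theories. For vertex operator algebras, Galindo, Lentner and M\"oller \cite{GLM} identify the twisted modules of the lattice reflection by combining the classification of crossed extensions \cite{ENO}, explicit crossed ribbon structures, and conformal weights. Related results are due to Gannon and Riesen \cite{GR} and, for the Heisenberg net, to Mar\'in-Salvador \cite{MS}.

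The aim of this paper is to prove Bischoff's theorem by three direct computations.
\begin{enumerate}
\item Let $\rho$ be any irreducible soliton twisted by an involution that inverts the sectors of the net. Moving a sector from the left of $\rho$ to its right gives the fusion rules, and transporting it further to the left gives the bicharacter (Proposition \ref{prop:TY}).
\item The integral $\int ss'=\frac12$ of a step function $s$ shows that an extra factor $E_8$ reverses the sign (Proposition \ref{prop:sign}).
\item The remaining element of the hypergroup acts as $\tau\circ E$, where $E$ is a gauge average and $\tau$ is the involution. This map is extremal because $G$ has no element of order two (Proposition \ref{prop:hyper}).
\end{enumerate}
The lattices are obtained from the Euclidean algorithm (Lemma \ref{lem:lattice}). Apart from standard facts, we use the classification \cite{TY}, the description of lattice nets and their \emph{untwisted} sectors in \cite{DX}, and the general theory of finite orbifolds \cite{Xu,Mu}. These inputs are stated in Section \ref{sec:pre}, and the proof in \cite{Bi18} relies on them as well. We use no result proved in \cite{Bi18} or \cite{Bi17}. Unlike \cite{GLM}, we do not determine which sign belongs to a given lattice, since the theorem does not require it.

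Several ingredients have precedents. The lattices and involutions are essentially those of \cite{Bi18}. So is the idea of tensoring with an anomalous holomorphic net, and a doubling argument like ours appears in \cite[Section 5.2]{Bi18}. That fixed-point-free actions lead to Tambara--Yamagami fusion rules is shown in \cite[Section 5]{GR}. The categorical relation between crossed braidings and the bicharacter is known from \cite{GNN,Ga}. The automorphisms $\beta_h$ below and their anomalies are studied in \cite{BK}, and our sign is a special case. The formula $\tau\circ E$ is the operator algebraic form of the description of duality defects in \cite{BKN}. Lemma \ref{lem:lattice} is a case of Nikulin's theorem, proved with the classical tools of \cite{Wa,Ni}; see \cite{Ra,Zh} for other explicit constructions. What is offered here is the direct proof, including the elementary verification that $\tau\circ E$ gives a proper action.

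\section{Preliminaries}\label{sec:pre}

We write $\e(x)=\exp(2\pi\mathrm{i}x)$ and use additive notation for abelian groups.

\subsection{Tambara--Yamagami categories}
Let $\cF$ be a unitary fusion category whose simple objects are invertible objects $\alpha_g$, indexed by a finite group $G$, and one object $\rho$ with
\[
[\alpha_g\rho]=[\rho]=[\rho\alpha_g],\qquad [\rho^2]=\bigoplus_{g\in G}[\alpha_g].
\]
By \cite[Theorem 3.2]{TY}, $G$ is abelian and $\cF$ is tensor equivalent to a category $\TY(G,\chi,\nu)$ determined by a non-degenerate symmetric bicharacter $\chi$ and a sign $\nu$. These data are entries of the associators of $(\alpha_g,\rho,\alpha_{g'})$ and $(\rho,\rho,\rho)$. For a category of endomorphisms this means that
\begin{equation}\label{eq:inv}
v\,\alpha_g(v')=\chi(g,g')\,v'v,\qquad R^*\rho(R)=\nu\,|G|^{-1/2}
\end{equation}
for any unitaries $v\in\Hom(\alpha_g\rho,\rho)$, $v'\in\Hom(\rho\alpha_{g'},\rho)$ and any isometry $R\in\Hom(\id,\rho^2)$.

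The rank of $\cF$ is even exactly when $|G|$ is odd. In that case $q(g)=\chi(g,g)$ is a non-degenerate quadratic form which determines $\chi$, because the values of $\chi$ have odd order and
\begin{equation}\label{eq:polar}
\chi(g,g')^2=q(g+g')\,q(g)^{-1}q(g')^{-1}.
\end{equation}

\subsection{Metric groups and even lattices}
A \emph{metric group} $(G,q)$ is a finite abelian group with a non-degenerate quadratic form. Up to braided equivalence there is one pointed braided category $\cC(G,q)$ in which the object $g$ has self-braiding $q(g)$ \cite[Section 8.4]{EGNO}. Its reverse is $\cC(G,\bar q)$.

All lattices are positive definite and non-zero, and $LL'$ denotes the orthogonal sum. The \emph{discriminant form} of an even lattice $L$ is $G_L=L^*/L$ with $q_L(\lambda)=\e(\frac12\bi\lambda\lambda)$. We need two elementary facts \cite[\S\S1.4, 1.6]{Ni}.
\begin{enumerate}[(L1)]
\item The preimage in $L^*$ of an isotropic subgroup $H\le G_L$ is an even lattice with discriminant form $H^\perp/H$.
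\item If $L$ is a proper primitive sublattice of an even self-dual lattice, then its orthogonal complement has discriminant form $(G_L,\bar q_L)$.
\end{enumerate}
The rank of an even self-dual lattice is divisible by $8$. We fix a root $r\in E_8$, so that $\bi rr=2$.

\subsection{Twisted representations and orbifolds}
Let $\A$ be a completely rational conformal net. We remove a point from the circle and work on $\RR$. For an interval $I$, the representations localized in $I$ form a full subcategory of the endomorphisms of the factor $\A(I)$, by strong additivity. If $\cB$ is also completely rational, then $\Rep(\A\otimes\cB)\cong\Rep(\A)\boxtimes\Rep(\cB)$ \cite{KLM}.

An \emph{involution} of $\A$ is a vacuum preserving automorphism $\sigma$ of order two, that is, a proper faithful action of $\ZZ_2$. An endomorphism of $\bigcup_J\A(J)$, with $J$ running over bounded intervals, has \emph{degree} $i\in\ZZ_2$ and is \emph{localized} in $J$ if it acts trivially to the left of $J$ and as $\sigma^i$ to the right of $J$. The finite direct sums of such endomorphisms which are transportable and of finite index form the category $\tRep(\A)=\cF_0\oplus\cF_1$. The following holds for every $\A$ and $\sigma$; see \cite[Sections 2--4]{Mu} and \cite{Xu}.
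\begin{enumerate}[(O1)]
\item $\tRep(\A)$ is a $\ZZ_2$-graded unitary fusion category with $\cF_0=\Rep(\A)$ and $\dim\cF_1=\dim\cF_0$. Intertwiners between objects of equal degree localized in $J$ lie in $\A(J)$.
\item If $\rho_1\in\cF_i$ is localized to the left of $\rho_2$, then $\rho_1\rho_2=(\sigma^i\rho_2\sigma^i)\rho_1$. These identities extend to a $\ZZ_2$-crossed braiding $c$. On $\cF_0$ it is the usual braiding $c_{\alpha,\alpha'}=\alpha'(u^*)u$, where $u$ is a unitary with $\Ad u\circ\alpha$ localized to the left of $\alpha'$.
\item The fixed point net $\A^\sigma$ is completely rational. The modular category $\Rep(\A^\sigma)$ has dimension $4\dim\cF_0$ and is braided equivalent to the equivariantization $\tRep(\A)^{\ZZ_2}$.
\end{enumerate}

The next lemma is well known, cf.\ \cite{GNN} and \cite[Corollary 3.30]{DMNO}. We recall the proof to fix conventions: the half-braiding of an object $Y$ of the center maps $X\otimes Y$ to $Y\otimes X$, as in \cite{EGNO}. The other convention replaces $Z(\cF)$ by $Z(\cF^{\mathrm{op}})$. This does not affect Theorem \ref{thm:main}, because $\cF^{\mathrm{op}}$ has the same fusion rules as $\cF$.

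\begin{lem}\label{lem:center}
There is a braided equivalence $Z(\tRep(\A))\cong\Rep(\A^\sigma)\boxtimes\rev{\Rep(\A)}$.
\end{lem}
\begin{proof}
Put $\cF=\tRep(\A)$. An object $Y\in\cF^{\ZZ_2}$ has the half-braiding $c_{X,Y}$ followed by its equivariant structure, and an object $Y'\in\cF_0$ has the half-braiding $c_{Y',X}^{-1}$. This gives braided functors from $\cF^{\ZZ_2}$ and $\rev{\cF_0}$ to $Z(\cF)$. Their images centralize each other, since the double braiding is $c_{Y',Y}^{-1}c_{Y',Y}=1$. The resulting braided functor $\cF^{\ZZ_2}\boxtimes\rev{\cF_0}\to Z(\cF)$ has a modular source, so it is fully faithful \cite[Corollary 3.26]{DMNO}. Both sides have dimension $4(\dim\cF_0)^2$, and (O3) completes the proof.
\end{proof}

\subsection{Lattice nets}
We recall the net $\A_L$ of an even lattice $L$ from \cite[Section 3 and the beginning of Section 4]{DX}. Consider smooth functions $f\colon\RR\to L\otimes\RR$ which vanish near $-\infty$ and have a constant value $f(\infty)\in L$ near $+\infty$. The algebra $\A_L(J)$ is generated by unitaries $W(f)$ with $\supp f'\subset J$. For a suitable orientation of $\RR$, they satisfy
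\[
W(f_1)W(f_2)\in\TT\, W(f_1+f_2),\qquad
W(f_1)W(f_2)=\e\Big(\int\bi{f_1}{f_2'}\Big)W(f_2)W(f_1).
\]
The vacuum Hilbert space is graded by $L$, with the vacuum in degree $0$ and $W(f)$ of degree $f(\infty)$. We have $\A_{LL'}=\A_L\otimes\A_{L'}$. The reflection $-1$ of $L$ lifts to an involution $\theta$ of $\A_L$ with $\theta(W(f))\in\TT\,W(-f)$.

For any smooth $h\colon\RR\to L\otimes\RR$ with $h'$ compactly supported, put
\begin{equation}\label{eq:beta}
\beta_h(W(f))=\e\Big(\int\bi h{f'}\Big)W(f).
\end{equation}
This defines an automorphism of each $\A_L(J)$, because it agrees there with $\Ad W(\tilde h)$ for any compactly supported $\tilde h$ equal to $h$ on $J$. Directly from \eqref{eq:beta},
\[
\beta_{h_1}\beta_{h_2}=\beta_{h_1+h_2},\qquad \beta_f=\Ad W(f),\qquad \theta\beta_h\theta=\beta_{-h}.
\]
A constant function $\lambda$ gives the \emph{gauge automorphism} $\gamma_\lambda$ of the net, which is implemented by the grading and is trivial exactly for $\lambda\in L^*$.

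A \emph{step} in $J$ is a smooth real function $s$ with $\supp s'\subset J$, equal to $0$ on the left and to $1$ on the right. Note that $\int ss'=\frac12$. The automorphism $\beta_{s\lambda}$ acts trivially to the left of $J$ and as $\gamma_\lambda$ to the right. It is transportable, because replacing $s$ by another step $\tilde s$ multiplies it by $\Ad W((\tilde s-s)\lambda)$. By \cite[Section 3]{DX}, $\A_L$ is completely rational, and $\lambda\mapsto[\beta_{s\lambda}]$ is an isomorphism from $G_L$ onto its group of irreducible sectors.

\begin{lem}\label{lem:pointed}
$\Rep(\A_L)\cong\cC(G_L,q_L)$, and $\theta$ acts on $G_L$ by $g\mapsto-g$.
\end{lem}
\begin{proof}
Let $\alpha=\beta_{s\lambda}$ with $\lambda\in L^*$. Take a step $\tilde s$ to the left of $s$ and put $u=W((\tilde s-s)\lambda)$. Since $\int s(\tilde s'-s')=-\frac12$, formula \eqref{eq:beta} gives $c_{\alpha,\alpha}=\alpha(u^*)u=q_L(\lambda)$. The second claim follows from $\theta\beta_h\theta=\beta_{-h}$.
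\end{proof}

\subsection{Hypergroup actions}
The fusion hypergroup of a Tambara--Yamagami category $\cF$ is $K_\cF=G\cup\{\rho\}$, with the group law of $G$ and
\begin{equation}\label{eq:hyper}
g\rho=\rho g=\rho=\rho^*,\qquad \rho^2=\frac1{|G|}\sum_{g\in G}g.
\end{equation}
We take the following definition from \cite{Bi17,Bi18}. A \emph{proper action} of a finite hypergroup $K$ on a net $\cB$ assigns to each $k\in K$ a compatible family $\phi_k$ of extremal, normal, unital, vacuum preserving, completely positive maps of the algebras $\cB(I)$. The $\phi_k$ must be linearly independent, compose according to the multiplication of $K$ with the unit acting as $\id$, and satisfy $(a\Omega,\phi_k(b)\Omega)=(\phi_{k^*}(a)\Omega,b\Omega)$. Their common fixed points form the net $\cB^K$.

\section{Tambara--Yamagami categories and their centers from lattice nets}

This section proves the theorem in its precise form.

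\begin{thm}\label{thm:main}
Suppose that the unitary fusion category $\cF$ has Tambara--Yamagami fusion rules and even rank.
\begin{enumerate}
\item For some even lattice $L$ and some proper action of $\ZZ_2$ on $\A_L$, there is a tensor equivalence $\tRep(\A_L)\cong\cF$.
\item For some even lattice $M=L\bar L$ of rank divisible by $8$ and some proper action of $\ZZ_2$ on $\A_M$, there is a braided equivalence $\Rep(\A_M^{\ZZ_2})\cong Z(\cF)$. Here $\bar L$ has discriminant form $(G_L,\bar q_L)$.
\item For some even self-dual lattice $\Gamma$ of rank divisible by $8$ and some proper action of $K_\cF$ on $\A_\Gamma$, there is a braided equivalence $\Rep(\A_\Gamma^{K_\cF})\cong Z(\cF)$.
\end{enumerate}
\end{thm}

Throughout the section, $G$ is an abelian group of odd order, $\chi$ is a non-degenerate symmetric bicharacter on $G$, and $q(g)=\chi(g,g)$.

\subsection{Lattices with a given discriminant form}

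\begin{lem}\label{lem:lattice}
$(G,q)$ is the discriminant form of an even lattice.
\end{lem}
\begin{proof}
For coprime integers $a$ and $n\ge1$ with $an$ even, let $D(a,n)$ be the group $\ZZ_n$ with the form $\e(ax^2/2n)$. It depends only on $a$ modulo $2n$.

The metric group $(G,q)$ is an orthogonal sum of such groups. Indeed, we may assume that $G$ is a $p$-group of exponent $p^k$. Then some value of $\chi$ has order $p^k$, so by \eqref{eq:polar} some $q(z)$ has order $p^k$. The subgroup $\langle z\rangle\cong D(2b,p^k)$ is non-degenerate and splits off.

We realize $D(a,n)$ by induction on $n$, starting with $E_8$ for $n=1$. For $n>1$ we may assume $a=\delta m$ with $\delta=\pm1$ and $0<m<n$. The map $(x,y)\mapsto mx+ny$ is an isometry
\[
D(a,n)\oplus D(\delta n,m)\cong D(\delta,mn).
\]
For $\delta=1$, the right side is realized by $\sqrt{mn}\,\ZZ$. For $\delta=-1$, it is realized by the orthogonal complement of the primitive vector $(r,\dots,r)\in E_8^{mn/2}$, by (L2). By induction $D(-\delta n,m)$ is realized as well. Take the sum of the two lattices and apply (L1) to the diagonal of $D(\delta n,m)\oplus D(-\delta n,m)$. The result has discriminant form $D(a,n)$.
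\end{proof}

\subsection{Fusion rules and bicharacter}
If $\Rep(\A)\cong\cC(G,q)$, with irreducible sectors $[\alpha_g]$, we call an involution $\sigma$ \emph{inverting} if $[\sigma\alpha_g\sigma]=[\alpha_{-g}]$ for all $g\in G$.

\begin{prop}\label{prop:TY}
Let $\A$ be completely rational with $\Rep(\A)\cong\cC(G,q)$, and let $\sigma$ be an inverting involution. Then $\tRep(\A)\cong\TY(G,\chi,\nu)$ for some sign $\nu$.
\end{prop}
\begin{proof}
By (O1) there is an irreducible $\rho\in\cF_1$. Choose representatives $\alpha$ and $\alpha'$ of $[\alpha_g]$ localized to the left and to the right of $\rho$, respectively. By (O2),
\[
\alpha\rho=\rho\alpha\cong\rho\alpha'=(\sigma\alpha'\sigma)\rho\cong\alpha_{-g}\rho .
\]
Hence $[\alpha_{2g}\rho]=[\rho]$. Since $2G=G$, we get $[\alpha_g\rho]=[\rho]=[\rho\alpha_g]$ for all $g$. Frobenius reciprocity gives $[\rho\bar\rho]=\bigoplus_g[\alpha_g]$, so $(d\rho)^2=|G|=\dim\cF_1$. Thus $\rho$ is the only irreducible object of $\cF_1$, and $\tRep(\A)\cong\TY(G,\chi',\nu)$ for some $\chi'$ and $\nu$.

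To compute $\chi'$, take a unitary $v\in\Hom(\alpha\rho,\rho)$. As $\alpha\rho=\rho\alpha$, we may put $v'=v$ in \eqref{eq:inv}, which gives $\alpha(v)=\chi'(g,g)v$. Choose a unitary $u$ such that $\Ad u\circ\alpha$ is localized to the left of both $\alpha$ and $v$. Then $u\alpha(v)u^*=v$. By (O1), $u$ is localized to the left of $\rho$, so $\rho(u)=u$. The intertwining property of $v$, applied to $u^*$, therefore reads $v\alpha(u^*)=u^*v$. We obtain
\[
\alpha(v)=u^*vu=v\,\alpha(u^*)u=v\,c_{\alpha,\alpha}=q(g)\,v .
\]
So $\chi'(g,g)=q(g)$ for all $g$, and $\chi'=\chi$ by \eqref{eq:polar}.
\end{proof}

\subsection{Reversing the sign}
The gauge automorphism $\gamma=\gamma_{r/2}$ is an involution of $\A_{E_8}$, since $r\in E_8$ and $r/2\notin E_8$.

\begin{prop}\label{prop:sign}
Let $\A$, $\sigma$ and $\nu$ be as in Proposition \ref{prop:TY}. Then $\sigma\otimes\gamma$ is an inverting involution of $\A\otimes\A_{E_8}$, and $\tRep(\A\otimes\A_{E_8})\cong\TY(G,\chi,-\nu)$.
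\end{prop}
\begin{proof}
The irreducible sectors of $\A\otimes\A_{E_8}$ are the $[\alpha_g\otimes\id]$. So $\sigma\otimes\gamma$ is inverting, Proposition \ref{prop:TY} applies with the same $\chi$, and only the sign remains to be found.

For a step $s$, put $\beta=\beta_{sr/2}$ and $t=W(sr)$. Then $\beta$ is $\gamma$-twisted, $\beta^2=\Ad t$, and \eqref{eq:beta} gives
\[
\beta(t)=\e\Big(\tfrac12\bi rr\int ss'\Big)\,t=-t .
\]
With $\rho$ and $R$ as in \eqref{eq:inv} for $\A$, the irreducible twisted object of $\A\otimes\A_{E_8}$ is $\rho\otimes\beta$, and $R\otimes t$ is an isometry in $\Hom(\id,(\rho\otimes\beta)^2)$. We find
\[
(R\otimes t)^*(\rho\otimes\beta)(R\otimes t)=R^*\rho(R)\otimes t^*\beta(t)=-\nu\,|G|^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The hypergroup action}
Let $L$ and $\bar L$ be even lattices with discriminant forms $(G,q)$ and $(G,\bar q)$, and put $M=L\bar L$. Let $\Gamma\subset M^*$ be the preimage of the diagonal of $G_M=G\times G$. By (L1), $\Gamma$ is even and self-dual.

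\begin{prop}\label{prop:hyper}
Let $\sigma$ be an inverting involution of $\A_L$, and let $\tau=\sigma\otimes\id$ act on $\A_M$. Then the hypergroup \eqref{eq:hyper} acts properly on $\A_\Gamma$ with fixed point net $\A_M^\tau$.
\end{prop}
\begin{proof}
The group $M^*/\Gamma\cong G$ is the character group of $\Gamma/M$. It acts faithfully on $\A_\Gamma$ by gauge automorphisms, which we take as the maps $\phi_g$. Their average $E$ fixes $W(f)$ if $f(\infty)\in M$ and annihilates it otherwise. So $E$ is the vacuum preserving conditional expectation onto the subnet $\A_M$. Define
\[
\phi_\rho=\tau\circ E .
\]

This is a compatible family of normal, unital, vacuum preserving, completely positive maps. It is its own adjoint, because $E$ is and $\tau$ is an involution. We have $\phi_g\phi_\rho=\phi_\rho\phi_g=\phi_\rho$ and $\phi_\rho^2=E$, which are the relations \eqref{eq:hyper}. The common fixed points are those of $\tau$ in $\A_M$. The $\phi_g$ are linearly independent, and their span acts on $\A_M$ by scalars while $\phi_\rho$ does not. Hence all the maps are linearly independent. Automorphisms are extremal, so it remains to prove that $\phi_\rho$ is extremal.

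By M\"obius covariance it suffices to treat a bounded interval $I$. Put $N=\A_M(I)$ and $B=\A_\Gamma(I)$. Fix a step $s$ in $I$ and representatives $\mu_g\in\Gamma$ of the classes $(g,g)$, with $\mu_0=0$. The unitaries $w_g=W(s\mu_g)$ lie in the different spectral subspaces of the gauge action, so
\[
B=\bigoplus_{g\in G}Nw_g,\qquad w_g\,n=\eta_g(n)\,w_g\quad(n\in N),
\]
where $\eta_g=\beta_{s\mu_g}$ represents the sector $(g,g)$ of $\A_M$. Since $\sigma$ is inverting, $\tau\eta_g\tau$ represents the sector $(-g,g)$.

Let $\psi\colon B\to B$ be such that $\psi$ and $\phi_\rho-\psi$ are completely positive. We show that $\psi$ is a multiple of $\phi_\rho$, which implies extremality. Let $\phi_\rho=V^*\pi(\,\cdot\,)V$ be a minimal Stinespring dilation. As $\phi_\rho$ restricts to the homomorphism $\tau$ on $N$, we have $\pi(n)V=V\tau(n)$ for $n\in N$. By \cite[Theorem 1.4.2]{Ar}, $\psi=V^*T\pi(\,\cdot\,)V$ with $T\in\pi(B)'$. Therefore
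\[
\psi(nxn')=\tau(n)\psi(x)\tau(n')\qquad(n,n'\in N,\ x\in B).
\]
Applying $\psi$ to $w_g\tau(n)=\eta_g(\tau(n))w_g$ gives $\psi(w_g)\,n=\tau\eta_g\tau(n)\,\psi(w_g)$. Write $\psi(w_g)=\sum_k y_kw_k$ with $y_k\in N$. Comparing coefficients, we get
\[
y_k\in\Hom(\eta_k,\tau\eta_g\tau).
\]
This space is zero unless $(k,k)=(-g,g)$, which forces $g=k=0$ because $|G|$ is odd. For $g=k=0$ it consists of scalars. Thus $\psi(w_g)=0$ for $g\ne0$ and $\psi(1)$ is a scalar, so $\psi=\psi(1)\phi_\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Write $\cF\cong\TY(G,\chi,\nu)$ with $|G|$ odd. Lemma \ref{lem:lattice}, applied to $\chi$ and $\bar\chi$, gives even lattices $L_0$ and $\bar L$ with discriminant forms $(G,q)$ and $(G,\bar q)$.

(1) By Lemma \ref{lem:pointed} and Proposition \ref{prop:TY}, the reflection $\theta$ of $\A_{L_0}$ gives $\tRep(\A_{L_0})\cong\TY(G,\chi,\nu_0)$ for some sign $\nu_0$. If $\nu_0=\nu$, put $L=L_0$ and $\sigma=\theta$. Otherwise put $L=L_0E_8$ and $\sigma=\theta\otimes\gamma$, and apply Proposition \ref{prop:sign}. In both cases $L$ has discriminant form $(G,q)$, the involution $\sigma$ is inverting, and $\tRep(\A_L)\cong\cF$.

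(2) Let $M=L\bar L$ and $\tau=\sigma\otimes\id$. The lattice $M$ has the same rank as the even self-dual lattice $\Gamma$, so this rank is divisible by $8$. By Lemmas \ref{lem:pointed} and \ref{lem:center}, there are braided equivalences
\[
\Rep(\A_M^\tau)\cong\Rep(\A_L^\sigma)\boxtimes\Rep(\A_{\bar L})\cong\Rep(\A_L^\sigma)\boxtimes\rev{\Rep(\A_L)}\cong Z(\cF).
\]

(3) Proposition \ref{prop:hyper} gives a proper action of $K_\cF$ on $\A_\Gamma$ with $\A_\Gamma^{K_\cF}=\A_M^\tau$, so the claim follows from (2).\qed

\end{document}
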